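\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{ON THE DIQUARK CONTENT OF THE SCALAR FOUR-QUARK NONET IN QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The bag-model grounds for the four-quark picture of the $\sigma$, $a_0(980)$ and $f_0(980)$ are replaced by inequalities that hold in lattice QCD at any coupling. As in the bag model, the quarks are kept in a cavity and valence annihilation is omitted. The lowest four-quark level belongs to the scalar nonet, and its wave function is shown to be a positive mixture of product states. For equal quark masses and any spatial structure, the colour-antitriplet diquark--antidiquark probability is at most $1/2$, the good-diquark probability is at most $2/5$, and the probability of two colour singlets is at least $1/2$. For the $a_0$ and $f_0$ members, at any strange quark mass, the first limit becomes $2/3$ and the last is unchanged. The lowest level therefore cannot be a pure diquark--antidiquark state.
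\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The $a_0(980)$ and $f_0(980)$ mesons have nearly the same mass and couple strongly to $K\bar K$. Their two-photon widths are only a few tenths of a keV, and they appear in radiative $\phi$ decays with branching ratios near $10^{-4}$. Achasov \cite{achasov} compared the two-quark, molecular and four-quark explanations of these facts and preferred the last. The radiative decays have since been argued to fit molecules as well \cite{guo}, which puts more weight on the theoretical part of his case.

That part rests on the MIT bag \cite{jaffe}. There the lowest $q^2\bar q^2$ multiplet is a scalar nonet with the colour--spin wave function
\begin{equation}
\label{jaffe}
0.582\,\big|(qq)_{\bar 3,\,S=0}\,(\bar q\bar q)_{3,\,S=0}\big\rangle
+0.813\,\big|(qq)_{6,\,S=1}\,(\bar q\bar q)_{\bar 6,\,S=1}\big\rangle .
\end{equation}
This state falls apart easily into two pseudoscalars, $PP$, and hardly at all into two vectors, $VV$. The second property underlies the prediction of the small two-photon widths \cite{ads}. All of this is first order in a coupling that is not small, and Ref.~\cite{achasov} accordingly treats it as a rough guide.

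Later work disagrees about the structure of the state. Diquark models keep only the first term of Eq.~(\ref{jaffe}), made of ``good'' diquarks \cite{maiani,ebert}. Chromomagnetic models find the second term larger \cite{buccella,kim}. A numerical solution of the truncated four-body Bethe--Salpeter equation finds diquarks subleading \cite{eichmann}. Each conclusion depends on a model of the interaction.

Exact statements follow from the positivity of the QCD measure \cite{weingarten,witten,review}. Gupta, Patel and Sharpe \cite{gps} proved in this way that the flavour-antisymmetric two-pion channel is attractive, and Nussinov \cite{nussinov} obtained four-quark mass inequalities. Positivity has also been applied to the pion wave function \cite{spiegelglas}. I know of no earlier bound of this kind on the colour or spin content of a four-quark state.

This paper derives such bounds. With valence annihilation omitted, the following statements hold in any cavity and at any coupling.

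i) No four-quark level lies below the scalar nonet. This is a short extension of Ref.~\cite{gps}.

ii) For the $\sigma$, and for the whole nonet in the flavour-symmetric limit,
\begin{equation}
\label{main1}
P_{\bar 33}\le\frac12,\qquad P_{\rm good}\le\frac25,\qquad P_{11}\ge\frac12 .
\end{equation}
These are the probabilities of a colour-antitriplet diquark with an antidiquark, of a good diquark with a good antidiquark, and of two colour-singlet $q\bar q$ pairs.

iii) For the $a_0$ and $f_0$, at any strange quark mass,
\begin{equation}
\label{main2}
P_{\bar 33}\le\frac23,\qquad P_{11}\ge\frac12 ,
\end{equation}
where the singlet pairs are those of $\pi\eta_s$ type, $(q\bar q)(s\bar s)$.

iv) In the component where all quarks occupy one orbital, both cases obey
\begin{equation}
\label{main3}
P_{PP}\ge\frac12,\qquad P_{VV}\le\frac13P_{PP}.
\end{equation}
A pure good-diquark state would have $P_{PP}=1/12$ and $P_{VV}=3P_{PP}$.

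\section{The lowest four-quark level in QCD}

Take a finite spatial lattice and infinite Euclidean time. The lattice may be a bag of any shape or a periodic box. Three assumptions are used.

i) The weight of the gauge field $U$, including the sea quarks, is non-negative and gauge invariant. Averages with it are written $\langle\cdots\rangle$.

ii) The quark propagators are bounded and satisfy $S_f(y,x)=\gamma_5S_f(x,y)^\dagger\gamma_5$. Also $m_u=m_d$.

iii) All four valence lines run from the source to the sink.

The first two hold, for example, for Wilson quarks with hopping parameter below $1/8$ and for Ginsparg--Wilson quarks of any positive mass. The third is the approximation made in the bag model \cite{jaffe} and in lattice searches such as Ref.~\cite{alford}. It is exact when the four lines carry four different flavours, so the lines will be labelled $1,2$ for the quarks and $3,4$ for the antiquarks.

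Let $K_f$ be the propagator from time $0$ to time $t$, regarded as a finite matrix in position, spin and colour. Put $B^{13}_{ac}=(\bar q_3\gamma_5)_c(q_1)_a$. A general four-quark operator in a time slice is
\begin{equation}
O[\varphi]=\sum\varphi^*_{ab,cd}\,B^{13}_{ac}B^{24}_{bd}.
\end{equation}
The matrix $\varphi$ may be any bounded function of the gauge field near the slice, so arbitrary gluonic content is allowed. Sources are built in the same way from $-(\bar q_1)_a(\gamma_5q_3)_c$. By assumption ii), each antiquark line gives a complex conjugate propagator, and the correlator is
\begin{equation}
\label{corr}
C(t)=\big\langle\Tr\,[\varphi'^\dagger(K_1\otimes K_2)\,\varphi\,(K_3\otimes K_4)^\dagger]\big\rangle .
\end{equation}
The lowest energy $E$ of a sector is the smallest value of $-\limsup t^{-1}\ln|C(t)|$ over its operators. If the valence flavours are also sea flavours and there is a positive transfer matrix \cite{luscher}, $E$ is an eigenvalue of the Hamiltonian. In a partially quenched theory this decay rate is the definition of the energy. Below, $\|\cdot\|$ is the Hilbert--Schmidt norm.

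Consider equal masses first. Let $F$ interchange the two factors of a tensor product, and put $P_\pm=(1\pm F)/2$. Interchanging the flavours of the two quarks replaces $\varphi$ by $-F\varphi$. Thus the nonet $\bar 3\otimes3$ has $\varphi=P_+\varphi P_+$, the 36-plet has $\varphi=P_-\varphi P_-$, and the 18-plets have one projector of each kind. Their lowest levels satisfy
\begin{equation}
\label{order}
E_9\le E_{36},\qquad E_{18}\ge\tfrac12(E_9+E_{36}),\qquad E_9\le2E_\pi ,
\end{equation}
and $E_9$ is reached by a scalar operator.

To prove this, define
\begin{equation}
G_\pm=\big\langle\|(K\otimes K)P_\pm\|^2\big\rangle
=\tfrac12\big\langle\|K\|^4\pm\|K^\dagger K\|^2\big\rangle .
\end{equation}
In the sector with projectors $P_\epsilon$ and $P_{\epsilon'}$, the Schwarz inequality applied to Eq.~(\ref{corr}) gives
\begin{equation}
|C|\le{\rm const}\,\sqrt{G_\epsilon G_{\epsilon'}} .
\end{equation}
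Moreover, $G_\pm$ are themselves the correlators of $O[P_\pm]=(J^{13}J^{24}\mp J^{23}J^{14})/2$, where $J^{13}=\sum_{\bf x}\bar q_3\gamma_5q_1$. These operators are scalars, and their decay rates must therefore be $E_9$ and $E_{36}$. The first two relations in Eq.~(\ref{order}) follow from $G_+\ge G_-$ and from the bound on $|C|$. The third follows from $2G_+\ge\langle\|K\|^2\rangle^2$, since $\langle\|K\|^2\rangle$ is the pion correlator. This last relation is the result of Ref.~\cite{gps}.

For unequal masses the same argument gives
\begin{equation}
|C|\le{\rm const}\,\sqrt{G_{12}G_{34}},\qquad
G_{ff'}=\big\langle\|K_f\|^2\|K_{f'}\|^2\big\rangle .
\end{equation}
Here $G_{us}$ is the correlator of the scalar operator $O[1]$, which has the flavour of $\pi\eta_s$. Hence the lowest level of content $qs\bar q\bar s$ is reached by a scalar. It is the same for the $a_0$ and the $f_0$, because their correlators coincide without annihilation. Using also $G_{us}\ge|\langle\Tr K_uK_s^\dagger\rangle|^2$, one finds
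\begin{equation}
\label{strange}
2E_\kappa\ge E_\sigma+E_{a_0},\qquad E_{a_0}=E_{f_0}\le2E_K .
\end{equation}
These are inequalities of the type discussed in Ref.~\cite{nussinov}. The names $\sigma$, $\kappa$, $a_0$ and $f_0$ will denote the lowest cavity levels with the corresponding flavour content.

\section{Limits on diquarks in the $\sigma$, $a_0$ and $f_0$}

To speak of a wave function, one must compare colours at different points. Let $R_f(U)$ be any bounded linear map, built from the links of the sink slice, such that a gauge transformation rotates all components of $R_fq_f$ by one common colour matrix. For a constant transformation this matrix is to be the transformation itself. Parallel transport to the centre of the cavity is one example, and the Coulomb gauge is another. The map may also include smearing, or a projection on chosen cavity modes. An antiquark is dressed with the conjugate of the map used for a quark of the same mass.

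The amplitude for finding the four dressed quarks at time $t$ is
\begin{equation}
\label{W}
W(t)=\frac{1}{G(t)}\big\langle(R_1K_1\otimes R_2K_2)\,\varphi\,(R_1K_1\otimes R_2K_2)^\dagger\big\rangle .
\end{equation}
For the equal-mass nonet, $\varphi=P_+$ and $G=G_+$. For the $a_0$ and $f_0$, $\varphi=1$ and $G=G_{us}$. The rows of $W$ label the quarks and the columns label the antiquarks.

When there is a transfer matrix, $W(t)$ tends to the equal-time Bethe--Salpeter wave function of the lowest level $\Psi$. If that level is degenerate, $\Psi$ is the member created by the source. In the partially quenched case, take any limit point of the bounded family $W(t)$. I assume that $R$ is chosen so that $W\ne0$.

The \emph{probability} of a configuration is the squared norm of the corresponding component of $W$, divided by $\|W\|^2$. This is the quantity that bag and quark models call by that name. It depends on $R$, but the bounds below hold for every $R$.

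Everything follows from the representation
\begin{equation}
\label{cone}
W=\int d\mu(v,w)\,|v\otimes w\rangle\langle v\otimes w|,\qquad d\mu\ge0,
\end{equation}
in which $w=v$ for the equal-mass nonet. To obtain it, note that the sources have this form:
\begin{equation}
P_+\propto\int de\,|e\otimes e\rangle\langle e\otimes e|,\qquad
1=\sum_{a,b}|e_a\otimes e_b\rangle\langle e_a\otimes e_b| .
\end{equation}
The integral is over the unit sphere, and the $e_a$ are an orthonormal basis. In each gauge field, Eq.~(\ref{W}) maps a product vector to a product vector, with equal factors going to equal factors when the masses agree. Averaging with a non-negative weight preserves the form. So does the limit $t\to\infty$, because such matrices make up a closed cone. Invariance under constant colour rotations $g$ shows in addition that $W$ commutes with $g\otimes g$.

Regarding a ground state as a positive matrix is an idea of Lieb \cite{lieb}. Equation~(\ref{cone}) says more. The amplitude $W$ has the form of a separable state in the sense of Werner \cite{werner}, and this restricts it much further than $W\ge0$.

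One formula will be used twice. Split the one-quark space into an internal factor and the rest, and regard $v$ and $w$ as matrices whose columns carry the internal index. For a real symmetric matrix $L$ on the two internal spaces, put
\begin{equation}
X_L=\Tr_{\rm int}(LW)=\int d\mu\,(v\otimes w)L(v\otimes w)^\dagger .
\end{equation}
Then
\begin{equation}
\label{overlap}
\Tr(X_LX_{L'})=\iint d\mu\,d\mu'\,\Tr[L(A\otimes B)L'(A\otimes B)^\dagger],
\qquad A=v'^\dagger v,\quad B=w'^\dagger w .
\end{equation}

Let us begin with colour. Let $\eta$ be the probability of singlet pairs $(14)(23)$ divided by the probability $P_{11}$ of singlet pairs $(13)(24)$. For the $a_0$ it compares the $K\bar K$ and $\pi\eta_s$ arrangements. Then $0\le\eta\le1$, with $\eta=1$ for the equal-mass nonet, and
\begin{equation}
\label{colour}
P_{\bar33}\le\frac{2(3+\eta)}{9+7\eta},\qquad P_{11}\ge\frac{8}{9+7\eta}.
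\end{equation}
This contains Eq.~(\ref{main2}) and two of the three bounds in Eq.~(\ref{main1}). It also excludes a pure $K\bar K$ colour arrangement, which would have $\eta=9$.

For the proof, take colour as the internal factor, with $N=3$. Write $x=\|X_1\|^2$, $y=\|X_F\|^2$ and $z=\Tr(X_1X_F)$. By Schur's lemma,
\begin{equation}
W=\sum_\pm\frac{X_1\pm X_F}{N(N\pm1)}\otimes P_\pm,\qquad
\|W\|^2=\frac{x+y-2z/N}{N^2-1}.
\end{equation}
The term with $P_-$ is the $\bar33$ component. The two singlet--singlet components are $X_1\otimes1/N^2$ and $X_F\otimes F/N^2$. Therefore $\eta=y/x$ and
\begin{equation}
\label{exact}
P_{\bar33}=\frac{(N+1)(x+y-2z)}{2[N(x+y)-2z]},\qquad
P_{11}=\frac{(N^2-1)\,x}{N^2(x+y)-2Nz}.
\end{equation}
By Eq.~(\ref{overlap}), $x$, $y$ and $z$ are the double integrals of
\begin{equation}
\|A\|^2\|B\|^2,\qquad|\Tr AB^\dagger|^2,\qquad\|AB^\dagger\|^2,
\end{equation}
respectively. The Schwarz inequality gives $y\le x$, with equality if $A=B$. Since $AB^\dagger$ is an $N\times N$ matrix, it also gives $y\le Nz$. In Eq.~(\ref{exact}), $P_{\bar33}$ decreases and $P_{11}$ increases with $z$. Setting $z=y/N$ proves Eq.~(\ref{colour}).

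These limits cannot be improved on the basis of Eq.~(\ref{cone}). Take the colour average of a single product vector with $v^\dagger v=D$ and $w^\dagger w=D^{-1}$, where $D$ is positive and diagonal. Then $y=Nz$, and $\eta$ takes every value in $(0,1]$ as $D$ varies.

Now include spin. Let $R$ project on any set of spin-$1/2$ orbitals, for instance on the upper Dirac components at all sites. Averaging $W$ over common spin rotations extracts its part of total quark spin zero and preserves Eq.~(\ref{cone}). The good-diquark component lies wholly in this part, so it is enough to bound $P_{\rm good}$ after the average.

The internal space is now ${\bf C}^2\otimes{\bf C}^3$. A quark pair has four inequivalent colour--spin types,
\begin{equation}
(\bar3,0),\quad(6,1),\quad(\bar3,1),\quad(6,0),\qquad
\text{of dimensions}\quad d=3,\ 18,\ 9,\ 6 .
\end{equation}
Call their projectors $\Pi_d$. Then $W=\sum_dX_{\Pi_d}\otimes\Pi_d/d$. For equal masses, Eq.~(\ref{overlap}) shows that the squared norm of each term is the double integral of $a_d/d$, where
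\begin{equation}
a_d=\|\Pi_d(A\otimes A)\Pi_d\|^2\ge0 .
\end{equation}
Thus $P_{\rm good}\le2/5$ follows if every $6\times6$ matrix $A$ obeys
\begin{equation}
\label{target}
9a_3\le a_{18}+2a_9+3a_6 .
\end{equation}

To prove Eq.~(\ref{target}), normalize $\|A\|=1$. Regard $A$ as a pure state of four parties: the spin $S$ and colour $C$ of its rows, and the spin $S'$ and colour $C'$ of its columns. For a set $T$ of parties, let $\rho_T$ be the reduced density matrix and put $\tau_T=\Tr\rho_T^2$. This number is the expectation value in $A\otimes A$ of the interchange of the parties in $T$, and it is equal for complementary sets. Define
\begin{equation}
s=\tau_S+\tau_{S'},\quad c=\tau_C+\tau_{C'},\quad
h=1+\tau_{SS'},\quad k=\tau_{SC}+\tau_{SC'} .
\end{equation}
Each $\Pi_d$ has the form $(1\pm F_{\rm spin})(1\pm F_{\rm colour})/4$. Expanding gives
\begin{equation}
\label{shadow}
\begin{aligned}
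8a_3&=h-s-c+k,&\qquad 8a_{18}&=h+s+c+k,\\
8a_9&=h+s-c-k,&\qquad 8a_6&=h-s+c-k .
\end{aligned}
\end{equation}
Such expressions are known in coding theory as shadow enumerators \cite{rains}.

Two more inequalities are needed. The first is $s\ge1$, because a $2\times2$ density matrix has $\Tr\rho^2\ge1/2$. For the second, take the part of $\rho_{SS'C}$ that is traceless in each of its three factors. Twelve times its squared norm, a so-called sector length \cite{wyderka}, is
\begin{equation}
12\tau_{SS'C}-4\tau_{SS'}-6\tau_{SC}-6\tau_{S'C}
+2\tau_S+2\tau_{S'}+3\tau_C-1\ge0 .
\end{equation}
Adding the same inequality with $C$ replaced by $C'$, and passing to complementary sets, one gets
\begin{equation}
\Lambda\equiv15c+4s-8h-12k+6\ge0 .
\end{equation}
Substitution of Eq.~(\ref{shadow}) now verifies the identity
\begin{equation}
40\,(a_{18}+2a_9+3a_6-9a_3)=4\Lambda+88a_9+48a_6+24(s-1).
\end{equation}
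Every term on the right is non-negative. This proves Eq.~(\ref{target}) and completes Eq.~(\ref{main1}). The next section shows that $2/5$ is also the best constant allowed by Eq.~(\ref{cone}).

There is a related bound that needs no dressing. Let $\Gamma$ be any unitary Dirac matrix, such as the charge conjugation matrix times $\gamma_5$. Form the diquark $\epsilon_{kij}\,q_{1i}^T\Gamma q_{2j}$ at ${\bf x}$, and join it by a Wilson line to the conjugate antidiquark at ${\bf y}$. Call this operator $T({\bf x},{\bf y})$, and let $J({\bf x})$ be the local pseudoscalar density. With the phase of $\Psi$ fixed by Eq.~(\ref{W}),
\begin{equation}
\label{local}
|\langle0|T({\bf x},{\bf y})|\Psi\rangle|\le
\tfrac12\langle0|J^{13}({\bf x})J^{24}({\bf y})+J^{13}({\bf y})J^{24}({\bf x})|\Psi\rangle .
\end{equation}
Thus at no separation does the amplitude for a diquark and an antidiquark exceed that for two pseudoscalars.

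Indeed, for a unit vector $n$ the matrix $n_k\epsilon_{kij}$ has singular values $1,1,0$. Hence
\begin{equation}
\label{eps}
\sum_k|\epsilon_{kij}\,v_i^T\Gamma w_j|^2\le|v|^2|w|^2 .
\end{equation}
Apply Eq.~(\ref{cone}) before the gauge average, with $R=1$. Each product vector contributes at most $|v({\bf x})||w({\bf x})||v({\bf y})||w({\bf y})|$ to the left side of Eq.~(\ref{local}). It contributes $\frac12(|v({\bf x})|^2|w({\bf y})|^2+|v({\bf y})|^2|w({\bf x})|^2)$ to the right side, which is no smaller.

\section{The grounds for the couplings to two mesons}

The phenomenology of Refs.~\cite{achasov,ads} uses the recoupling of a state with all quarks in the lowest cavity mode. Let $R$ therefore project on a single spin-$1/2$ orbital for each flavour, and take the spin-zero part as before. The probabilities in this section are normalized within that component, which need not dominate the full state. Normalize also $\Tr W=1$.

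For equal masses, $v\otimes v$ has only the types $(\bar3,0)$ and $(6,1)$. A unit vector $v\in{\bf C}^2\otimes{\bf C}^3$ has two Schmidt weights, $\xi$ and $1-\xi$, and $\langle v\otimes v|\Pi_3|v\otimes v\rangle=\xi(1-\xi)$. Consequently
\begin{equation}
\label{p}
W=\frac p3\,\Pi_3+\frac{1-p}{18}\,\Pi_{18},\qquad0\le p\le\frac14 ,
\end{equation}
and $18\|W\|^2=n\equiv1-2p+7p^2$. Separable states with a product symmetry of this kind were studied by Vollbrecht and Werner \cite{vollbrecht}.

The $PP$, $VV$ and colour-octet $P_8P_8$, $V_8V_8$ components are the projections of $W$ on the orthogonal matrices
\begin{equation}
1,\qquad\vec\sigma\cdot\vec\sigma,\qquad\vec\lambda\cdot\vec\lambda,\qquad
(\vec\sigma\cdot\vec\sigma)(\vec\lambda\cdot\vec\lambda).
\end{equation}
Their squared norms are $36$, $108$, $128$ and $384$. Their eigenvalues are $1,-3,-\frac83,8$ on $\Pi_3$ and $1,1,\frac43,\frac43$ on $\Pi_{18}$. It follows that
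\begin{equation}
\label{recouple}
\begin{gathered}
P_{\rm good}=\frac{6p^2}{n},\qquad P_{PP}=\frac1{2n},\qquad P_{VV}=\frac{(1-4p)^2}{6n},\\
P_{P_8P_8}=\frac{(1-3p)^2}{4n},\qquad P_{V_8V_8}=\frac{(1+5p)^2}{12n}.
\end{gathered}
\end{equation}
In the allowed interval $6/7\le n\le1$. So at any coupling
\begin{equation}
\frac12\le P_{PP}\le\frac7{12},\qquad P_{VV}\le\frac13P_{PP}.
\end{equation}
The endpoint $p=1/4$ gives $P_{\rm good}=2/5$, which shows that Eq.~(\ref{target}) is sharp.

The models can now be compared with the allowed interval.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $p$ & $P_{\rm good}$ & $P_{PP}$ & $P_{VV}$\\
\hline
QCD, any coupling & $0$ to $1/4$ & $0$ to $2/5$ & $1/2$ to $7/12$ & $0$ to $1/6$\\
First-order bag, Eq.~(\ref{jaffe}) & $0.226$ & $0.34$ & $0.55$ & $0.002$\\
Pure good diquarks & $1$ & $1$ & $1/12$ & $1/4$\\
\hline
\end{tabular}
\end{center}
Three conclusions follow.

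i) The large $PP$ component does not depend on perturbation theory. No correction can move the first-order value $0.55$ by more than about $0.05$.

ii) The two terms of Eq.~(\ref{jaffe}) must add in the $PP$ amplitude and subtract in the $VV$ amplitude. The sign of the interference behind the small two-photon widths is therefore exact. The near completeness of the cancellation is not, since it requires $p$ close to $1/4$.

iii) The $VV$ component vanishes exactly where the good-diquark probability reaches its maximum, and the first-order state is already near that point. Stronger diquark attraction can raise $P_{\rm good}$ from $0.34$ to at most $0.40$.

It remains to treat the $a_0$ and $f_0$ with $m_s\ne m_u$. All four pair types can then occur, $W=\sum_dp_d\Pi_d/d$ with $p_d\ge0$ and $\sum_dp_d=1$. Equation~(\ref{main3}) still holds, with $PP$ and $VV$ referring to the pairs $(q\bar q)(s\bar s)$, and in addition
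\begin{equation}
\label{1120}
P_{\rm good}\le\frac{11}{20}.
\end{equation}

For the $PP$ bound, let $\omega_{vw}$ be the average of $|v\otimes w\rangle\langle v\otimes w|$ over $g\in SU(2)\times SU(3)$, with $v$ and $w$ unit vectors. The Schwarz inequality and Eq.~(\ref{p}) give
\begin{equation}
\|\omega_{vw}\|^2=\int dg\,|\langle v|gv\rangle|^2|\langle w|gw\rangle|^2
\le\|\omega_{vv}\|\,\|\omega_{ww}\|\le\frac1{18}.
\end{equation}
The matrix $W$ is a convex combination of the $\omega_{vw}$, so $\|W\|^2\le1/18$. Hence $P_{PP}=1/(36\|W\|^2)\ge1/2$.

For the $VV$ bound, note that $\Tr(\vec\sigma\cdot\vec\sigma\,W)$ is an average of scalar products of two spin polarizations. Its modulus is at most one, and $P_{VV}/P_{PP}$ is one third of its square.

Finally, the inequality (\ref{eps}), with $\Gamma$ the antisymmetric $2\times2$ unitary matrix, gives $p_3\le1/4$. The other three types have total dimension $33$, so $\|W\|^2\ge p_3^2/3+(1-p_3)^2/33$. Then $P_{\rm good}=p_3^2/(3\|W\|^2)\le11/20$, which is Eq.~(\ref{1120}).

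\section{Conclusion}

In the setting of the bag model, the main theoretical grounds of Ref.~\cite{achasov} hold in QCD at any coupling. The lowest four-quark level belongs to the scalar nonet. In the $\sigma$, $a_0$ and $f_0$, at least half of the one-orbital component is a pair of pseudoscalars, and the vector pair is at least three times less probable. The same argument rules out a pure diquark--antidiquark structure for these levels. For equal quark masses the antitriplet configuration cannot even be the larger one. The constants do not depend on the lattice spacing, the volume or the sea quarks, so they survive every limit in which the energies and probabilities converge.

These results do not prove that the observed mesons are four-quark states. Identifying them with the lowest cavity levels, through the $P$ matrix \cite{low}, remains the hypothesis of the four-quark model. In a very large volume the lowest level is a two-meson state unless a bound state exists, and the bounds say nothing about resonances that appear as excited levels. Valence annihilation has been left out, and lattice studies find that it matters in these channels \cite{alexandrou,hanlon}. For the $\kappa$, the wave-function bounds are proved only in the flavour-symmetric limit.

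Two calculations would carry the question further. A lattice determination of $p$ in a volume of hadronic size would test the small $VV$ component, which is the one feature of Eq.~(\ref{jaffe}) used for the two-photon widths that is left open here. Repeating it with the annihilation diagrams would show whether they can take the lowest level outside Eqs.~(\ref{main1})--(\ref{main3}). The annihilation-free diagrams cannot.

\begin{thebibliography}{99}
\bibitem{achasov} N.N. Achasov, \emph{On the nature of the scalar $a_0(980)$ and $f_0(980)$-mesons}, talk at the workshop ``$e^+e^-$ Collisions from $\phi$ to $J/\psi$'', Novosibirsk (arXiv, April 1999).
\bibitem{guo} F.-K. Guo, C. Hanhart and A. Nefediev, arXiv:2603.02671, and references therein.
\bibitem{jaffe} R.L. Jaffe, Phys. Rev. D {\bf 15}, 267 and 281 (1977).
\bibitem{ads} N.N. Achasov, S.A. Devyanin and G.N. Shestakov, Phys. Lett. B {\bf 108}, 134 (1982).
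\bibitem{maiani} L. Maiani, F. Piccinini, A.D. Polosa and V. Riquer, Phys. Rev. Lett. {\bf 93}, 212002 (2004).
\bibitem{ebert} D. Ebert, R.N. Faustov and V.O. Galkin, Eur. Phys. J. C {\bf 60}, 273 (2009).
\bibitem{buccella} F. Buccella, H. H{\o}gaasen, J.-M. Richard and P. Sorba, hep-ph/0608001.
\bibitem{kim} H. Kim {\it et al.}, arXiv:1611.05502 and arXiv:1811.00187.
\bibitem{eichmann} G. Eichmann, C.S. Fischer and W. Heupel, arXiv:1508.07178.
\bibitem{weingarten} D. Weingarten, Phys. Rev. Lett. {\bf 51}, 1830 (1983).
\bibitem{witten} E. Witten, Phys. Rev. Lett. {\bf 51}, 2351 (1983); C. Vafa and E. Witten, Nucl. Phys. B {\bf 234}, 173 (1984).
\bibitem{review} S. Nussinov and M.A. Lampert, Phys. Rep. {\bf 362}, 193 (2002).
\bibitem{gps} R. Gupta, A. Patel and S.R. Sharpe, Phys. Rev. D {\bf 48}, 388 (1993), Appendix A. See also S. Nussinov and B. Sathiapalan, Nucl. Phys. B {\bf 256}, 285 (1985).
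\bibitem{nussinov} S. Nussinov, hep-ph/0306187.
\bibitem{spiegelglas} S. Nussinov and M. Spiegelglas, Phys. Lett. B {\bf 202}, 265 (1988).
\bibitem{alford} M. Alford and R.L. Jaffe, hep-lat/0001023.
\bibitem{luscher} M. L\"uscher, Commun. Math. Phys. {\bf 54}, 283 (1977).
\bibitem{lieb} E.H. Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989).
\bibitem{werner} R.F. Werner, Phys. Rev. A {\bf 40}, 4277 (1989).
\bibitem{rains} E.M. Rains, IEEE Trans. Inf. Theory {\bf 45}, 2361 (1999).
\bibitem{wyderka} N. Wyderka and O. G\"uhne, arXiv:1905.06928.
\bibitem{vollbrecht} K.G.H. Vollbrecht and R.F. Werner, quant-ph/0010095.
\bibitem{low} R.L. Jaffe and F.E. Low, Phys. Rev. D {\bf 19}, 2105 (1979).
\bibitem{alexandrou} C. Alexandrou {\it et al.}, Phys. Rev. D {\bf 97}, 034506 (2018).
\bibitem{hanlon} A.D. Hanlon {\it et al.}, arXiv:2603.19192.
\end{thebibliography}
\end{document}
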